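\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\title{Guts, handle numbers, and Seifert surfaces of knots with top Floer rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K18, 57K35}
\keywords{sutured manifolds, guts, handle number, Morse--Novikov number, sutured Floer homology, incompressible Seifert surface}

\begin{document}

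\begin{abstract}
We classify the guts of knots in $S^3$ whose knot Floer homology has rank $3$ in the top Alexander grading. There are eight models, three of which are genus two handlebodies. We deduce that such a knot has exactly one incompressible Seifert surface, and that its handle number is $2$ or $4$ according to the model. This extends the theorem of Baker and Manjarrez-Guti\'errez on nearly fibered knots to all knots of top rank at most $3$. Both the uniqueness of minimal genus Seifert surfaces and the bound of $4$ on the handle number fail in rank $4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Seifert surface $F$ for a knot $K$ in $S^3$ has a complementary sutured manifold $M_F$. Cutting $M_F$ along product annuli and discarding the product pieces leaves the \emph{guts} of $F$. The \emph{handle number} $h(K)$, or Morse--Novikov number, is the least number of handles in a Heegaard splitting of any $M_F$. These measure the failure of $K$ to fiber, as does the \emph{top rank}
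\[ r(K)=\dim_{\Z/2}\HFK(K,g(K)). \]
Indeed $r(K)=1$ exactly when $K$ is fibered \cite{Ghi,Ni}. When $r(K)\le 3$, Juh\'asz showed that $K$ has only one Seifert surface of minimal genus \cite{JuhSeif}, and we call its guts the guts of $K$.

Baldwin--Sivek call the knots with $r(K)=2$ \emph{nearly fibered} \cite{BS}. By Li--Ye \cite{LYguts}, the guts of such a knot are one of
\begin{itemize}
\item (M1) the solid torus whose sutures are four longitudes,
\item (M2) the solid torus whose two sutures wind twice, or
\item (M3) the right-handed trefoil exterior whose two sutures have slope $2$.
\end{itemize}
Baker and Manjarrez-Guti\'errez \cite{BMG} then proved that $h(K)=2,2,4$ in these three cases. They also proved that $K$ has a second incompressible Seifert surface precisely when the guts are (M1) and \emph{isolating}, meaning that they cut off a component of the product part of $M_F$ from the knot.

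We carry both results to $r(K)=3$, where the boundary of the guts need no longer be a torus. The new models are
\begin{itemize}
\item (N1) the solid torus whose two sutures wind three times,
\item (N2) the right-handed trefoil exterior with two meridional sutures,
\item (N3), (N4), (N5) the right-handed trefoil exterior with two sutures of slope $1$, $3/2$, $3$, and
\item (N6), (N7), (N8) the genus two handlebodies $\Theta_1,\Theta_2,\Theta_3$ of \S\ref{sec:models}, each with three sutures.
\end{itemize}
Throughout, models are taken up to homeomorphisms that may reverse the orientation of the manifold or of the sutures.

\begin{theorem}\label{thm:main}
Let $K$ be a non-fibered knot in $S^3$ with $r(K)\le 3$. Then the guts of $K$ are one of the eleven models above. If they are (M3), (N3), (N4), (N5), or (N8), then $h(K)=4$, and otherwise $h(K)=2$. Moreover, $K$ has more than one incompressible Seifert surface if and only if its guts are (M1) and isolating.
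\end{theorem}

There are three ingredients. The principal one is the classification.

\begin{theorem}\label{thm:guts}
A knot $K$ in $S^3$ has $r(K)=3$ if and only if it has a minimal genus Seifert surface whose guts are one of (N1)--(N8). Each of the eight models occurs.
\end{theorem}

\begin{proof}
The forward implication is Lemma~\ref{lem:reduce} with Propositions~\ref{prop:torus} and~\ref{prop:triangular}. The converse follows from facts (F1) and (F2) of \S\ref{sec:floer} with Propositions~\ref{prop:torus} and~\ref{prop:rank}. The models are realized in Proposition~\ref{prop:realize}.
\end{proof}

The first reduction follows Li--Ye and rests on Juh\'asz's polytope \cite{JuhPoly}. It leaves the case in which the guts have genus two boundary and their sutured Floer homology sits at the corners of a triangle, a priori of any size. To bound the size, we replace the sutures by a family of connected sutures that twist about one of the original ones. This family and its two bypass triangles were used by Li--Ye in instanton homology \cite{LYheeg}, following the case of knots in \cite{EVZ}. Our observation is that one member of the family has its Floer homology supported on a line. That produces an annulus, then a Seifert fibered L-space, and the classification of Seifert fibered L-spaces gives the bound.

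\begin{prop}\label{prop:handles}
The models (N1), (N2), (N6), (N7) have handle number $2$, and the models (N3), (N4), (N5), (N8) have handle number $4$.
\end{prop}

\begin{theorem}\label{thm:unique}
A knot in $S^3$ with $r(K)=3$ has exactly one incompressible Seifert surface up to isotopy.
\end{theorem}

These are proved in Sections~\ref{sec:handles} and~\ref{sec:unique}. Unlike the uniqueness criterion of \cite{BMG}, Theorem~\ref{thm:unique} does not require the guts to be non-isolating. Its closest precedent is the theorem of Banks \cite{Banks} that a non-split homogeneous link has a unique incompressible Seifert surface when the leading coefficient of its Alexander polynomial is less than $4$ in absolute value.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r(K)=2$, this is \cite{LYguts} and \cite[Theorem 1.1]{BMG}. Suppose $r(K)=3$. Theorem~\ref{thm:guts} gives the guts, and by Theorem~\ref{thm:unique} the minimal genus Seifert surface $F$ is the only incompressible one. The handle number of a knot is attained on an incompressible Seifert surface \cite{Baker}, so $h(K)=h(M_F)$. An irreducible sutured manifold with non-empty guts has the same handle number as its guts \cite[\S3]{BMG}. Proposition~\ref{prop:handles} now gives $h(K)$.
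\end{proof}

\begin{remark}
The range $r(K)\le 3$ is the largest in which the conclusions hold. The knot $7_4$ has $r=4$ and two minimal genus Seifert surfaces \cite{HT}. The connected sum of two knots with guts (M3) has $r=4$ and, by the additivity of the handle number \cite{Baker}, has $h=8$. We do not know whether $h(K)$ is bounded by a function of $r(K)$ for all knots.
\end{remark}

\section{Sutured manifolds}

Our sutured manifolds $(M,\gamma)$ are balanced and have no toroidal sutures. We write $\gamma$ for the suture curves, $A(\gamma)$ for their annular neighborhoods, and $R_\pm$ for the rest of the boundary. Following \cite{JuhPoly}, $M$ is \emph{reduced} if every incompressible product annulus is parallel to a suture. It is \emph{horizontally prime} if every horizontal surface is parallel to $R_+$ or $R_-$. Here a horizontal surface is an incompressible surface without closed components that has the same boundary, homology class and Euler characteristic as $R_+$. A reduced taut manifold that is connected and not a product has no essential product disks \cite[\S2]{JuhPoly}, so our guts agree with those of \cite{BMG}.

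\subsection{Sutured Floer homology}\label{sec:floer}

We use coefficients in $\Z/2$. The group $\SFH(M,\gamma)$ splits over $\Spinc$ structures, which we identify with $H_1(M)$ up to translation. Its \emph{support} is the set of classes with a nonzero summand. We use the following facts.

\begin{enumerate}
\item[(F1)] If $F$ has minimal genus, then $\dim\SFH(M_F)=r(K)$. An irreducible $M$ is taut if and only if $\SFH(M)\ne0$, and is a product if and only if $\dim \SFH(M)=1$ \cite{JuhDec,JuhPoly}.

\item[(F2)] Let $M$ be taut with $H_2(M)=0$. Decompose it along horizontal surfaces, product disks, or incompressible product annuli to get $M'$. Then $M'$ is taut, $H_2(M')=0$, and $\SFH(M')\cong\SFH(M)$. The isomorphism is compatible with the splittings under $H_1(M')\to H_1(M)$ \cite{JuhDec,JuhPoly}. The group of a disjoint union is the tensor product.

\item[(F3)] If $M$ is taut, reduced and horizontally prime with $H_2(M)=0$, then the support affinely spans $H_1(M;\mathbb R)$ \cite{JuhPoly}. This is proved over $\Z$. It holds over $\Z/2$ because each vertex of the polytope comes from a taut decomposition and so carries a $\Z$ summand.

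\item[(F4)] The graded Euler characteristic $\tau(M,\gamma)\in\Z[H_1(M)]$ is the torsion of $(M,R_-)$, and may be computed by Fox calculus. Its image in $\Z[H_1(M,R_-)]$ is $\pm$ the sum of the group elements if that group is finite, and is $0$ otherwise. Reversing $\gamma$ reflects the splitting of $\SFH$ through a point \cite{FJR}.

\item[(F5)] If $M$ is irreducible and $D$ is a properly embedded disk meeting $\gamma$ in $2k>0$ points, then the class dual to $D$ varies by at most $k-1$ on the support. If $M$ is irreducible with torus boundary, $H_1(M)=\Z$, and two sutures of class $\pm p$ with $p>0$, then the support has diameter exactly $p+2g-1$. Here $g$ is the least genus of a non-separating surface, so $g=0$ only for the solid torus. Both statements are cases of the norm theorem of \cite{FJR}.

\item[(F6)] Let $X$ be obtained from $M$ by attaching a $2$--handle along a suture $b$ of infinite order in $H_1(M)$, with at least one suture remaining on each boundary component. Capping off the Heegaard surface along $b$ gives the usual spectral sequence from $\SFH(M)$ to $\SFH(X)$. Its differentials shift the $\Spinc$ structure by nonzero multiples of $b$. In particular $\tau(X)$ is the image of $\tau(M)$.
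\end{enumerate}

If $X$ has torus boundary and two sutures, then $\SFH(X)$ is the knot Floer homology of the core of the Dehn filling along a suture, and $\tau(X)$ is symmetric up to a unit. If also $H_1(X)=\Z$ and the sutures have class $\pm p$, then up to a unit
\begin{equation}\label{eq:alex}
\tau(X)=\Delta_X(t)\,(1+t+\dots+t^{p-1}).
\end{equation}

\begin{lemma}\label{lem:bypass}
Suppose $\gamma$ is obtained from $\gamma'$ by attaching a bypass. If $(M,\gamma')$ has a Heegaard diagram with $k$ curves of each kind, then $(M,\gamma)$ has one with $k+1$.
\end{lemma}

\begin{proof}
A bypass consists of a product $1$--handle followed by a $2$--handle whose attaching curve crosses the sutures twice \cite{Ozb}. Divide the core of the $2$--handle along an arc joining the two crossing points. This presents it as a product $1$--handle together with two $2$--handles, one attached in $R_+$ and one in $R_-$. Each product $1$--handle adds a band to the Heegaard surface, and the two $2$--handles add one curve of each kind.
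\end{proof}

\subsection{Three sutured handlebodies}\label{sec:models}

Let $\alpha$ and $\beta$ be curves on a torus that meet in three points, with algebraic intersection number $\pm1$ or $\pm3$. In each case the configuration is unique up to homeomorphism. Its complement consists of two bigons and an octagon in the first case, and of three squares in the second. Remove a disk from each of the three regions to get a surface $\Sigma$. The Heegaard diagram $(\Sigma,\alpha,\beta)$ defines $\Theta_1$ in the first case and $\Theta_2$ in the second. Call the sutures $a,b,c$, with $b$ in the octagon for $\Theta_1$.

For the third model, let $T$ be a once-punctured torus with a rotation $\rho$ of order six. It has an invariant spine with two vertices and three edges $x,y,z$, all oriented from the first vertex to the second. The boundary reads $xy^{-1}zx^{-1}yz^{-1}$, and $\rho$ advances this word by one letter. Let $\delta_x,\delta_y,\delta_z$ be the arcs dual to the edges, permuted by $\rho$. In $\partial(T\times[0,1])$ take these arcs at both levels $0$ and $1$. Join each endpoint $(p,0)$ to $(\rho^4(p),1)$ by a helix in $\partial T\times[0,1]$ that makes two thirds of a turn. The resulting three curves $a,b,c$ are the sutures of $\Theta_3$. Each of $R_\pm$ consists of two hexagons and three strips, and is a pair of pants. The rotation $\rho^2$ preserves $R_\pm$ and permutes the sutures cyclically.

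\begin{lemma}\label{lem:disks}
Each $\Theta_i$ contains three disjoint properly embedded disks whose boundaries cross the sutures in these cyclic orders:
\begin{itemize}
\item for $\Theta_1$, the orders $(a,b,c,b)$, $(a,b,b,b)$ and $(c,b,b,b)$;
\item for $\Theta_2$, the order $(a,b,c,b)$ and its images under cyclic permutation of $a,b,c$;
\item for $\Theta_3$, the order $(a,b,c,a,b,a,c,b)$ and its images under cyclic permutation of $a,b,c$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Theta_1$ and $\Theta_2$, the curve $\beta$ cuts $\alpha$ into three edges. Each is crossed by an arc of $\Sigma$ that joins the sutures on its left and right and misses $\beta$. These pairs of sutures are $(a,b),(b,c),(b,b)$ for $\Theta_1$ and $(a,b),(b,c),(c,a)$ for $\Theta_2$. Given two edges with pairs $(i,j)$ and $(k,l)$, join the vertical rectangles over their arcs by a band across the $2$--handle attached along $\alpha$. This gives a disk with order $(i,j,l,k)$. Using parallel copies of the arcs and disjoint bands makes the three disks disjoint.

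For $\Theta_3$ use the three disks $\delta\times[0,1]$. The suture that runs along $\delta\times\{0\}$ leaves its two ends on opposite sides of the disk, so after a perturbation it crosses once. The same holds at the top. Each vertical side crosses three consecutive helices, in the same order on both sides. This gives the stated orders.
\end{proof}

\section{Guts of rank three}

\begin{defn}
An irreducible sutured manifold $(G,\gamma)$ is \emph{triangular} if $G$ embeds in $S^3$, $\partial G$ is a connected surface of genus two, $\dim\SFH(G,\gamma)=3$, and the support consists of three non-collinear points.
\end{defn}

By Alexander duality, a triangular $G$ has $H_1(G)\cong\Z^2$ and $H_2(G)=0$.

\begin{lemma}\label{lem:reduce}
Let $M\subset S^3$ be a connected taut sutured manifold with $H_2(M)=0$ and $\dim\SFH(M)=3$. Then its guts $G$ are connected, and either $\partial G$ is a torus with two sutures or $G$ is triangular.
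\end{lemma}

\begin{proof}
Since $3$ is prime, (F1) and (F2) show that $G$ is connected and horizontally prime, with $\dim\SFH(G)=3$ and $H_2(G)=0$. Thus $\partial G$ is connected of genus $b_1(G)$. This is at most $2$ by (F3), and it is not $0$ because a taut ball is a product. If it is $2$, then $G$ is triangular by (F3). The Euler characteristic of $\SFH(G)$ is odd, so $H_1(G,R_\pm)$ is finite by (F4), and $R_\pm$ are connected. Hence a torus boundary carries two sutures.
\end{proof}

\subsection{Guts with torus boundary}

\begin{prop}\label{prop:torus}
Let $G\subset S^3$ have torus boundary and two essential sutures. Then $\dim\SFH(G)=3$ if and only if $G$ is one of (N1)--(N5).
\end{prop}

\begin{proof}
For a solid torus the dimension is the winding number \cite{JuhPoly}, which gives (N1). Otherwise $G$ is the exterior of a non-trivial knot $J$ with sutures of slope $p/q$. Dimension $3$ forces $|p|\in\{1,3\}$ by (F4).

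If $|p|=1$, the core of the filling is a null-homologous knot with irreducible exterior. By Baldwin--Vela-Vick \cite{BVV}, such a knot has $\dim\HFK=3$ exactly when it is, up to orientation, a trefoil in $S^3$ or the core of $+1$ surgery on the right-handed trefoil. This gives (N2) and (N3).

If $|p|=3$, mirror so that $p/q>0$. Dimension $3$ means that the filling is an L-space and its core is Floer simple. This happens exactly when $J$ is an L-space knot and $p/q>2g(J)-1$ \cite{OS,RR}. Then $g(J)=1$, so $J$ is the right-handed trefoil \cite{Ghi} and $q\in\{1,2\}$. This gives (N5) and (N4).
\end{proof}

\subsection{The shape of the triangle}

For the rest of this section $(G,\gamma)$ is triangular, $H=H_1(G)$, and $\tau=\tau(G,\gamma)$. Thus $\tau$ has three terms with coefficients $\pm1$, and $d=|H_1(G,R_\pm)|$ is $1$ or $3$. So $R_\pm$ are connected, with Euler characteristic $-1$.

\begin{lemma}
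The surfaces $R_\pm$ are pairs of pants.
\end{lemma}

\begin{proof}
Otherwise they are once-punctured tori. Attach a $2$--handle along the suture to get a manifold $N$ bounded by two tori $\widehat R_\pm$, with $H_1(N)=H$. By excision $\tau$ is the torsion of $(N,\widehat R_-)$. The map $H_1(\widehat R_-)\to H$ is nonzero, so $\widehat R_-$ has trivial torsion and $\tau$ is the torsion of $N$. The torsion of a manifold bounded by tori is symmetric up to a unit \cite{Tur}. But a triangle is not centrally symmetric.
\end{proof}

Call the sutures $a,b,c$. They satisfy $a+b+c=0$ in $H$ and generate a subgroup $L$ of index $d$. Let $X_b$ be $G$ with a $2$--handle attached along $b$. Let $Y$ be the closed manifold obtained by attaching $2$--handles along $a$ and $c$ and then a ball. Then $|H_1(Y)|=d$, and $\dim\HF(Y)\le3$ by (F6).

\begin{lemma}\label{lem:shape}
The sutures may be labeled so that $b$ is primitive in $H$ and the following holds. Let $\phi\colon H\to\Z$ be onto with kernel $\Z b$. There is an integer $m\ge1$ such that the support is $\{w_-,w_0,w_+\}$, where
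\[ \phi(w_\pm)=\phi(w_0)\pm m \qquad\text{and}\qquad 2w_0-w_+-w_-\in\{mb,-mb\}. \]
If $d=1$, then $m=1$. If $d=3$, then $m$ is prime to $3$.
\end{lemma}

\begin{proof}
For each suture, project $\tau$ by a surjection $H\to\Z$ that kills it. By (F6) the result is symmetric up to a unit. So either the three exponents are distinct and evenly spaced, with equal outer coefficients, or two terms cancel. Hence each suture is parallel either to the median drawn to an edge whose ends have equal signs, or to an edge whose ends have opposite signs. No two sutures are parallel in $H$.

Suppose $d=3$. The three signs agree, so the sutures are parallel to the three medians. Name the vertices $w_a,w_b,w_c$ accordingly and let $o$ be their centroid. Since $a+b+c=0$, there is one real $\mu\neq0$ with $w_i-o=\mu i/3$ for $i=a,b,c$. By (F4) the vertices lie in distinct cosets of $L$. So $w_a-w_b=\mu(a-b)/3$ lies in $H$ but not in $L$. As $3H\subset L$, the number $\mu$ is an integer prime to $3$, and $b$ and $(a-b)/3$ form a basis of $H$. Take $w_0=w_b$ and $m=|\mu|$.

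Suppose $d=1$. Let $w_0$ be the vertex whose sign differs from the other two. The three available directions are the median and the two edges at $w_0$. Let $b$ be parallel to the median. The other vertices are then $w_0+\mu a$ and $w_0+\mu c$ for some integer $\mu\neq0$, and we take $m=|\mu|$. Now $X_b$ is the exterior of a knot in a homology sphere, with Alexander polynomial $t^m-1+t^{-m}$ and with $\dim\HFK=3$ by (F6). After removing any closed connected summand, the result of \cite{BVV} quoted above shows that it is a trefoil exterior. So $m=1$.
\end{proof}

Note that $|\phi(a)|=|\phi(c)|=d$. We refer to the cosets of $\Z b$ in $H$ as \emph{lines}.

\subsection{Twisting the sutures}

Let $U\subset\partial G$ be an annular neighborhood of $b$. Push a finger of $a$ across $R_+$ into one end of $U$, and a finger of $c$ across $R_-$ into the other end. Now $\gamma\cap U$ consists of the core and two boundary-parallel arcs. Keeping the four endpoints and the signs along $\partial U$ fixed, we alter it in two ways.

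First, replace each boundary-parallel arc by the one that goes around the other side of $U$. This turns $a$ into a curve isotopic to $c$, turns $c$ into a curve isotopic to $a$, and exchanges the signs of the two pairs of pants. The result is $-\gamma$.

Second, replace $\gamma\cap U$ by two spanning arcs. The choices give sutures $\gamma_n$ for $n\in\Z$, where $\gamma_{n+1}$ is the image of $\gamma_n$ under a Dehn twist of $\partial G$ along $b$. Each $\gamma_n$ is a single curve that divides $\partial G$ into once-punctured tori. Up to isotopy, $c\subset R_+(\gamma_n)$ and $a\subset R_-(\gamma_n)$, while $b$ meets each of $R_\pm(\gamma_n)$ in one essential arc disjoint from $a\cup c$.

Both $(\gamma_n,\gamma_{n+1},\gamma)$ and $(\gamma_n,\gamma_{n+1},-\gamma)$ are bypass triangles supported in $U$. Inside $U$ they are the two standard triangles for a knot exterior, with $b$ in the role of the meridian. We suppress $G$ from the notation. We also suppress the orientation reversal customary for gluing maps, which by duality affects neither dimensions nor relative $\Z/2$ gradings.

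\begin{lemma}\label{lem:triangles}
For a suitable orientation of $b$ and suitable identifications of $\Spinc$ structures with $H$, there are exact triangles
\begin{gather*}
\SFH(\gamma_n,w)\xrightarrow{\psi_+}\SFH(\gamma_{n+1},w)\to\SFH(\gamma,w+s_n)\to\SFH(\gamma_n,w),\\
\SFH(\gamma_n,w)\xrightarrow{\psi_-}\SFH(\gamma_{n+1},w+b)\to\SFH(-\gamma,w+s'_n)\to\SFH(\gamma_n,w)
\end{gather*}
for all $w\in H$. Modulo $b$, the classes $s_n$ and $s_n'$ do not depend on $n$. The maps $\psi_\pm$ are homogeneous for the relative $\Z/2$ gradings.
\end{lemma}

\begin{proof}
These are Honda's bypass exact triangles \cite[Theorem 6.2]{EVZ}. Each map is a composition of contact handle maps \cite{JZ}. It is therefore homogeneous, and it acts on $\Spinc$ structures by gluing on the plane field of the bypass layer. The three layers of one triangle change the plane field only inside a ball, so their total shift is zero. Choose the identifications so that each $\psi_+$ has shift zero.

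All the layers are supported in $U\times I$. So modulo $b$ the $\Spinc$ structures for all our sutures are canonically identified, compatibly with all the maps. Furthermore, the shifts of $\psi_+$ and $\psi_-$ differ by a multiple of $b$ that is computed in $U\times I$ and depends on neither $G$ nor $n$. For a knot exterior the two layers are basic slices of opposite sign, and their shifts differ by one meridian \cite{EVZ}. So the multiple is $\pm1$.
\end{proof}

\begin{prop}\label{prop:string}
One of the sutures $\gamma'=\gamma_n$ has $\dim\SFH(G,\gamma')=m$, with support
\[ \{w,\,w+b,\,\dots,\,w+(m-1)b\} \]
for some $w$. Moreover $|H_1(G,R_\pm(\gamma'))|=m$.
\end{prop}

\begin{proof}
Fix a line. Let $P_n(u)$ be the Laurent polynomial that records the dimensions of $\SFH(\gamma_n)$ along it, with $u$ corresponding to $b$. By Lemma~\ref{lem:shape}, each of the two third terms in Lemma~\ref{lem:triangles} has dimension $0$ or $1$ on this line. Both dimensions are congruent to $P_{n+1}(1)-P_n(1)$ modulo $2$, so they are equal. If they are $0$, then $P_n=P_{n+1}=uP_n$, and so $P_n=0$.

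On each of the three remaining lines, exactness gives
\[ P_{n+1}=P_n+\epsilon u^{e}=uP_n+\epsilon u^{e'}, \]
where $\epsilon=\pm1$ and $e,e'$ are the positions of the generators of the third terms. Hence $(u-1)P_n=\epsilon(u^e-u^{e'})$. So $P_n$ is a sum of $|e-e'|$ consecutive powers of $u$. If $\epsilon=1$, then $e\ge e'$. If $\epsilon=-1$, then $P_n\ne0$ and $e<e'$. In both cases
\begin{equation}\label{eq:dims}
P_n(1)=|e-e'| \qquad\text{and}\qquad P_{n+1}(1)=|e-e'+1|.
\end{equation}

Now compare the three lines. By (F4), the two third terms are supported on translates of $\{w_-,w_0,w_+\}$ and of $\{-w_+,-w_0,-w_-\}$. Up to one common translation, $e-e'$ is therefore $w_++w_-$ on both outer lines and $2w_0$ on the middle line. So if $k_n$ is its value on the outer lines, then its value on the middle line is $k_n+\mu$, for a fixed $\mu=\pm m$. By \eqref{eq:dims},
\[ |k_{n+1}|=|k_n+1| \qquad\text{and}\qquad |k_{n+1}+\mu|=|k_n+1+\mu|. \]
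As $\mu\ne0$, this forces $k_{n+1}=k_n+1$. Choose $n$ with $k_n=0$. The outer lines then carry nothing, and the middle line carries $m$ consecutive generators.

By (F4), it remains to show that these generators have the same parity. The group $H_1(R_+(\gamma_j))$ has basis $c$ and $\ell\pm jb$, for a fixed class $\ell$. So $|\chi(\SFH(\gamma_j))|\to\infty$ as $|j|\to\infty$. For $j\gg0$ both maps $\psi_\pm$ are injective. Any two consecutive generators of $\SFH(\gamma_{j+1})$ on a line are then the images of a single generator under $\psi_+$ and $\psi_-$. Their parities differ by the difference of the degrees of these maps. If this were odd, we would have $|\chi|\le3$. So for $j\gg0$ the parity is constant on each line. The same argument with surjections applies for $j\ll0$. Finally, on the middle line, $\SFH(\gamma_n)$ injects homogeneously into $\SFH(\gamma_j)$ for $j\gg0$ if $\mu>0$. It is a homogeneous quotient of $\SFH(\gamma_j)$ for $j\ll0$ if $\mu<0$.
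\end{proof}

Fix this $\gamma'$ and write $R'_\pm=R_\pm(\gamma')$. By (F1), $(G,\gamma')$ is taut.

\subsection{The size of the triangle}

\begin{lemma}\label{lem:annulus}
If $m\ge2$, then $(G,\gamma')$ contains a product annulus $A$ dual to $\pm\phi$.
\end{lemma}

\begin{proof}
Cut $(G,\gamma')$ along horizontal surfaces into horizontally prime pieces $G_1,\dots,G_k$, none a product \cite[\S2]{JuhPoly}. The horizontal surfaces are once-punctured tori. Since $H_*(G,R'_-;\Q)=0$, the exact sequence of a triple shows in turn that each $G_i$ is a rational homology product. So each piece and each horizontal surface carries $H_1(G;\Q)$ isomorphically.

By (F1), (F2) and Proposition~\ref{prop:string}, the support of $G_i$ has at least two points and lies in a segment parallel to $b$. By (F3), $G_i$ contains an incompressible product annulus $A_i$ that is not parallel to the suture. Its boundary curves are homologous, so they are either both parallel to the suture or both non-separating.

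Suppose they are parallel to the suture. Then $A_i$ cuts off a piece $W\subset S^3$ with torus boundary. A suture of $W$ bounds a surface in $G$ outside $W$. It therefore generates $H_1(W)$, and $H_1(W)\to H$ is zero. Each summand of $\SFH(G,\gamma')$ has dimension at most one, so (F2) gives $\dim\SFH(W)=1$. Then $W$ is a product, contrary to the choice of $A_i$.

So $A_i$ is non-separating. Its dual class vanishes on the core of $A_i$ and, by (F2), on $b$. Hence that core lies in $\ker\phi$. On each horizontal surface there is only one isotopy class of non-separating curves in $\ker\phi$. So the $A_i$ can be isotoped to join up into an annulus $A$. Its dual class is primitive and kills $b$.
\end{proof}

\begin{prop}\label{prop:small}
We have $m\le2$.
\end{prop}

\begin{proof}
Suppose $m\ge2$, so that $d=3$. Attach a $2$--handle to $G$ along $\gamma'$ to get a manifold $N$ bounded by two tori, with $H_1(N)=H$. Let $X$ be $N$ cut along $A$. It has torus boundary, and we give it the two sutures coming from $A$. The cores of these sutures are homologous in $X$, so Mayer--Vietoris gives $H_1(X)\cong\ker\phi=\Z b$. The group $H_1(R'_+)$ is generated by the core of $A$ and a class on which $\phi$ is $1$. It has index $m$ in $H$, so the core of $A$ has class $\pm mb$.

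We may also obtain $X$ by first decomposing $G$ along $A$ and then attaching the $2$--handle. So by (F2) and (F6), the support of $\SFH(X)$ has diameter at most $m-1$. Write $X=X_1\#Z$, where $X_1$ is irreducible and $Z$ is a homology sphere. Since $\SFH(X)=\SFH(X_1)\otimes\HF(Z)$, fact (F5) shows that $X_1$ is a solid torus whose sutures wind $m$ times.

Thus $N$ is the connected sum of $Z$ with a Seifert fibered space over the annulus. The latter has one singular fiber, of order $m$, and the curves $\partial A$ are regular fibers. The manifold $Y$ is the Dehn filling of $N$ along $a$ and $c$. Each of these slopes has distance $|\phi(a)|=|\phi(c)|=3$ from the fiber. So $Y=Y'\#Z$, where $Y'$ is Seifert fibered over $S^2(3,3,m)$ and $|H_1(Y')|=3$. As $\dim\HF(Y)\le3$, the manifold $Y'$ is an L-space.

Write $Y'=M(e_0;r_1,r_2,r_3)$, with $r_i\in(0,1)$ of denominators $3,3,m$. The order of $H_1(Y')$ gives
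\[ e_0+r_1+r_2+r_3=\pm\frac1{3m}. \]
So $e_0\in\{-1,-2\}$, and after reversing orientation if necessary $e_0=-1$. Since $r_3\ge1/m$, we must have $r_1=r_2=1/3$, and then $r_3=1/3\pm1/(3m)$. If $m\ge4$, every $r_i$ is less than $1/2$. In that case $Y'$ has a foliation transverse to the fibers \cite{EHN}, so it is not an L-space \cite[Theorem 1.1]{LS}. Since $m$ is prime to $3$, we conclude that $m=2$.
\end{proof}

\subsection{Identifying the manifolds}

\begin{prop}\label{prop:triangular}
A triangular sutured manifold is $\Theta_1$, $\Theta_2$, or $\Theta_3$.
\end{prop}

\begin{proof}
{\bf Case 1: $m=1$.} By (F1), $(G,\gamma')$ is a product. By Lemma~\ref{lem:bypass}, $(G,\gamma)$ has a Heegaard diagram $(\Sigma,\alpha,\beta)$ with one curve of each kind. Here $\Sigma$ is a thrice-punctured torus and $\alpha\cdot\beta=\pm d$. Put the curves in minimal position. There are then no bigons and the differential vanishes, so $|\alpha\cap\beta|=3$. In the closed torus, $\alpha\cup\beta$ has three complementary disks. If one of them held two punctures, a product disk would decompose $G$ into a manifold with torus boundary. The support would then be collinear by (F2). So each holds one puncture, and $G$ is $\Theta_1$ or $\Theta_2$.

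\medskip
{\bf Case 2: $m=2$.} Here $d=3$. We show that there is at most one such $(G,\gamma)$. This suffices, because $\Theta_3$ is one by Proposition~\ref{prop:rank}, whose proof is independent of this section.

Since $\dim\SFH(G,\gamma')=2$, the argument of Lemma~\ref{lem:reduce} shows that the guts $V$ of $(G,\gamma')$ are connected with torus boundary. The group $H_1(V,R_-)\cong H_1(G,R'_-)$ has order $2$, so $V$ has two sutures, of class $\pm2$. The two points of its support differ by a class that maps to the primitive element $b$, so they are adjacent. By (F5), $V$ is the solid torus (M2), and its core $v$ is homologous to $\pm b$. Its sutures are homologically nontrivial in $G$, so the product part is a thickened pair of pants. This determines $(G,\gamma')$ up to orientation-preserving homeomorphism. In particular $\pi_1(G)$ is free on $v$ and a curve $s$ with $\phi(s)=1$, and $\gamma'$ is the commutator $[v^2,s]$.

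Next we locate $a$ and $c$. As in Proposition~\ref{prop:small}, $Y$ is Seifert fibered. Write its unnormalized invariants as $1/2$, $p/3$, $p'/3$, where $p$ and $p'$ are prime to $3$ and record the slopes $a$ and $c$. Their sum is $\pm1/6$, and we orient $G$ so that it is $-1/6$. Then $p+p'=-2$, so $p\equiv p'\equiv-1 \pmod 3$. Twisting along $A$ is a homeomorphism of $(G,\gamma')$ that changes $(p,p')$ by $\pm(3,-3)$. So we may take $p=p'=-1$, and $(G,\gamma',a,c)$ is determined.

The curve $b$ consists of the essential arcs of $R'_+$ and $R'_-$ that miss $c$ and $a$. It is therefore determined up to half twists along $\gamma'$. A half twist exchanges the classes $\pm(a+c)$ and $\pm(a-c)$, and $\phi$ kills only one of these. So $b$ is one of the curves $b_k$ obtained from a fixed curve $b_0$ by $k$ full twists along $\gamma'$.

Pass to the infinite cyclic cover of $G$ given by $\phi$. Its first homology is free over $\Z[t^{\pm1}]$ on a lift $\tilde v$ of $v$. A lift of $\gamma'$ represents a unit times $2(1-t)\tilde v$. A lift of $b_k$ represents $\Delta_k\tilde v$, where $\Delta_k$ is the Alexander polynomial of $X_{b_k}$. Each arc of $b_0$ runs parallel to $a$ or $c$. So a lift of $b_0$ crosses two lifts of $\gamma'$, with opposite signs, and these differ by $t^{3}$. Hence for a fixed unit $\omega$,
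\[ \Delta_k=\Delta_0+2k\,\omega\,(1-t)(1-t^3). \]
On the other hand, $\tau(X_b)$ is a unit times $1+t^2+t^4$. By \eqref{eq:alex}, the correct $\Delta_k$ is a unit times $1-t+t^2$. All the $\Delta_k$ agree modulo $2$ and at $t=1$, and they are distinct. So at most one of them has this form.
\end{proof}

\section{Handle numbers}\label{sec:handles}

\begin{proof}[Proof of Proposition~\ref{prop:handles}]
The models with torus boundary are covered by \cite[\S3]{BMG}. There it is shown that a solid torus with two non-longitudinal sutures has handle number $2$. It is also shown that a non-trivial torus knot exterior with two sutures has handle number $2$ if their slope has distance $1$ from the Seifert fiber, and $4$ otherwise. The slopes $1/0$, $1$, $3/2$, $3$ have distances $1$, $5$, $9$, $3$ from the fiber slope $6$.

The manifolds $\Theta_1$ and $\Theta_2$ are not products, and they have diagrams with one curve of each kind. So they have handle number $2$.

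For $\Theta_3$, the manifold $(G,\gamma')$ in Case 2 above has guts (M2), and so has handle number $2$. Lemma~\ref{lem:bypass} gives $h(\Theta_3)\le4$. If $h(\Theta_3)\le 2$, capping off the Heegaard surface would show that $Y$ has Heegaard genus at most $1$. But $Y$ is Seifert fibered over $S^2(2,3,3)$, so its fundamental group is not cyclic. Handle numbers of balanced sutured manifolds are even, so $h(\Theta_3)=4$.
\end{proof}

\section{Uniqueness of Seifert surfaces}\label{sec:unique}

When the guts are isolating, a Seifert surface may cross some of their sutures many times. The next lemma allows for this. Its use of product disks is in the spirit of Kobayashi \cite{Kob}.

\begin{lemma}\label{lem:parallel}
Let $S$ be a connected incompressible surface in $\Theta_i$ whose boundary consists of $n_a,n_b,n_c\ge1$ cores of the three annuli of $A(\gamma)$. Then $S$ is parallel to $R_+$ or $R_-$.
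\end{lemma}

\begin{proof}
Suppose not. Regard each disk $D$ of Lemma~\ref{lem:disks} as a polygon. Its \emph{corners} are the arcs of $D\cap A(\gamma)$, and its \emph{edges} lie alternately in $R_+$ and $R_-$. The \emph{type} of an edge is the pair of sutures that it joins. A corner on the suture $i$ contains $n_i$ points of $S$, and we call $n_i$ its \emph{weight}.

Isotope $S$ so that it meets the three disks only in arcs. No arc has both ends on one corner. Otherwise an outermost such arc would $\partial$--compress $S$ into $A(\gamma)$, and $S$ would be an annulus parallel into $A(\gamma)$. Since all weights are positive, an outermost arc cuts off a rectangle along a single edge. Call such an edge \emph{exposed}. Every arc has an exposed edge on each side of it. This has the following consequence.
\begin{enumerate}
\item[$(*)$] Each disk has at least two exposed edges. If it has exactly two, then the two chains of corners between them have equal total weight.
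\end{enumerate}

Suppose two of the types $ab,bc,ca$ occur among the exposed edges in $R_+$. Two such edges cut $R_+$ into a disk. Consider a regular neighborhood, on the $R_+$ side of $S$, of their two rectangles and of the three annuli of $A(\gamma)$ between $R_+$ and $S$. Its frontier is an annulus with one boundary curve bounding a disk in $R_+$. The other curve then bounds a disk in $S$, by incompressibility. The resulting sphere bounds a ball, so $S$ is parallel to $R_+$, a contradiction. The same holds for $R_-$. So there are types $\epsilon_\pm\in\{ab,bc,ca\}$ such that every exposed edge in $R_\pm$ that joins distinct sutures has type $\epsilon_\pm$.

For $\Theta_2$, one of the three disks has no edge of type $\epsilon_+$. Its two edges in $R_-$ have different types, so it has at most one exposed edge. This contradicts $(*)$.

For $\Theta_1$, the disk $(a,b,c,b)$ must have exactly one exposed edge of each sign. If $\epsilon_+\ne\epsilon_-$, they meet at a corner $b$, and $(*)$ gives $n_b=n_a+n_b+n_c$. This is impossible, so by symmetry we may assume $\epsilon_\pm=ab$. Then only the two edges of type $bb$ in the disk $(c,b,b,b)$ can be exposed. Now $(*)$ gives $n_b=2n_b+n_c$, which is also impossible.

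For $\Theta_3$, note that in the disk $(a,b,c,a,b,a,c,b)$ each of the types $bc$ and $ca$ occurs once with each sign. If $\epsilon_+\ne\epsilon_-$, we may assume by cyclic symmetry that these are the two types. The two exposed edges then meet at a corner $c$. By $(*)$, $n_c$ is the total weight of the other seven corners. This is impossible, since they include another $c$. So we may assume $\epsilon_\pm=bc$. Applying $(*)$ to the disks $(a,b,c,a,b,a,c,b)$ and $(c,a,b,c,a,c,b,a)$ gives
\[ n_b=n_a+2n_c \qquad\text{and}\qquad n_c=n_a+2n_b, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $F$ be a minimal genus Seifert surface. The complex of incompressible Seifert surfaces is connected \cite{Kak}. So it suffices to show that an incompressible Seifert surface $S$ disjoint from $F$ is parallel to $F$.

Write $M_F=G\cup(\Phi\times I)$, where $G$ is one of (N1)--(N8). We allow annular components of $\Phi$, so that the two parts meet along all of $\Pi=A(\gamma_G)$ and the suture of $M_F$ lies on $\partial\Phi\times I$. Isotope $S$ to meet $\Pi$ minimally. Then $S\cap\Pi$ consists of cores of $\Pi$, the pieces of $S$ are incompressible, and no piece is an annulus parallel into $\Pi$. The pieces in $\Phi\times I$ are therefore level surfaces \cite[Proposition 3.1]{Wal}.

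Since $\partial S$ is connected, the component of $\Phi\times I$ that meets the knot contains exactly one level surface. So some annulus $\Pi_0$ of $\Pi$ meets $S$ exactly once. Let $S_0$ be the component of $S\cap G$ that meets $\Pi_0$.

We claim that $S_0$ is parallel to $R_+(G)$ or $R_-(G)$. For (N1)--(N5), the slope of the sutures bounds no essential surface, since the only boundary slopes of the trefoil are $0$ and $6$ \cite{HT}. So $S_0$ is a boundary-parallel annulus joining the two sutures. For (N6)--(N8), the only relation among the sutures in $H_1(G)$ is $a+b+c=0$. Since $\partial S_0$ is null-homologous and meets $\Pi_0$ once, it meets each annulus of $\Pi$ an odd number of times. Lemma~\ref{lem:parallel} then applies.

Say $S_0$ is parallel to $R_+(G)$. Another piece of $S$ in the product region between them would be a level surface, and would meet $\Pi_0$ a second time. So $S_0$ contains the top curve of $S$ in every annulus of $\Pi$. Its union with the top level surface in each component of $\Phi\times I$ is thus a union of components of $S$, and is parallel to $R_+(M_F)$. As $S$ is connected, it is parallel to $F$.
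\end{proof}

\section{Examples of knots with top rank three}

\subsection{The Floer homology of the three handlebodies}

Supports without central symmetry were observed in \cite{FJR}. Here we check that our three models have triangular support.

\begin{prop}\label{prop:rank}
The manifolds $\Theta_1,\Theta_2,\Theta_3$ are triangular. For $\Theta_3$ we have $d=3$, and its triangle is twice a unimodular triangle, so that $m=2$.
\end{prop}

\begin{proof}
In $\Theta_1$ and $\Theta_2$, each of $\alpha,\beta$ is crossed once by an arc of $\Sigma$ that misses the other. So these manifolds are genus two handlebodies. The surface $\Sigma$ retracts onto $\alpha\cup\beta$. By Mayer--Vietoris, the differences between one intersection point and the other two form a basis of $H_1(\Sigma)/\langle\alpha,\beta\rangle$. So the three generators lie at the corners of a triangle, and the differential vanishes.

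Now consider $\Theta_3$. One of its pairs of pants, say $R_-$, has a spine with three edges running along its three strips. They read $xy^{-1}zx^{-1}$, $zx^{-1}yz^{-1}$ and $yz^{-1}xy^{-1}$. Collapsing the edge $x$, they become
\[ p_1=y^{-1}z,\qquad p_2=zyz^{-1},\qquad p_3=yz^{-1}y^{-1}. \]
The abelianized vectors $q_i=p_i^{-1}(\partial p_i/\partial y,\ \partial p_i/\partial z)$ are
\[ q_1=(-z^{-1},\,z^{-1}),\qquad q_2=(zy^{-1},\,y^{-1}-1),\qquad q_3=(z-1,\,-y). \]
The group $\pi_1(R_-)$ is generated by $p_1p_3^{-1}$ and $p_2p_3^{-1}$. So up to a unit,
\[ \tau=\det(q_1-q_3,\ q_2-q_3)=-(y^{-1}z+yz^{-1}+y^{-1}z^{-1}). \]
Thus $d=3$. Take affine coordinates $(\xi,\eta,\zeta)$ dual to the disks over $\delta_x,\delta_y,\delta_z$, normalized so that the three terms lie at $(2,0,0)$, $(0,2,0)$, $(0,0,2)$. Then $\xi+\eta+\zeta=2$, and $\rho^2$ permutes the coordinates cyclically.

Each disk meets the sutures eight times. By (F5), each coordinate varies by at most $3$ on the support. By symmetry, either all three lie in $[-1,2]$, or all three are non-negative and hence lie in $[0,2]$. So the support is contained in the set of permutations of $(2,0,0)$, $(1,1,0)$ and $(2,1,-1)$.

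Put $v=zy^{-1}z$, so that $v,z$ is a free basis. The sutures $p_2p_1^{-1}$ and $p_1p_3^{-1}$ are conjugate to $z^3v^{-2}$ and $vz^{-2}vzv^{-1}z$. Attach a $2$--handle along the first to get $X$. Its group is $\langle v,z\mid z^3=v^2\rangle$, so $X$ is a trefoil exterior, which we orient to be right-handed. Modulo the center, the second suture becomes $(vz)^3$. So its slope has distance $3$ from the fiber slope $6$. As $d=3$, that slope is $3$. By Proposition~\ref{prop:torus}, $\SFH(X)$ has dimension $3$. (Of that proposition we need only the cited fact that the core of $+3$ surgery on the right-handed trefoil is Floer simple.)

The first suture has class $(-1,2,-1)$. So the spectral sequence (F6) splits according to the value of $\xi-\zeta$, and $\SFH(X)$ has dimension one at each of the values $-2,0,2$. If only one point of the support has a given value, its summand survives unchanged. The points $(2,1,-1)$ and $(-1,1,2)$ are alone at the values $\pm3$, so their summands vanish. By cyclic symmetry, so do those at all permutations of $(2,1,-1)$. Now $(1,1,0)$ is alone at the value $1$, so it and its permutations carry nothing. Each of the three corners is then alone at its value, and carries a summand of dimension one.
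\end{proof}

\subsection{Realizing the models}

\begin{prop}\label{prop:realize}
Each of (N1)--(N8) is the guts of a knot in $S^3$ with $r(K)=3$.
\end{prop}

\begin{proof}
First, each model $G$ is reduced. For (N1)--(N5), an incompressible product annulus is boundary-parallel, because the slope bounds no essential surface. It is therefore parallel to a suture. For $\Theta_i$, the guts have two-dimensional support by (F2), so they are triangular by Lemma~\ref{lem:reduce}. Their surfaces $R_\pm$ are then pairs of pants essentially embedded in the pairs of pants $R_\pm(\Theta_i)$. So the guts are all of $\Theta_i$ up to collars.

Embed $G$ in $S^3$ and let $W$ be its exterior, with the same suture curves. Since $W$ is balanced, it has a contact structure, possibly overtwisted, with convex boundary divided by these curves. By Honda--Kazez--Mati\'c \cite[Theorem 1.1]{HKM}, there is a graph in $W$ with its endpoints on the sutures, and a neighborhood $\mathcal N$ of it, with two properties. The meridian disks of $\mathcal N$ are product disks, and $W\setminus\mathcal N$ is a product sutured manifold $F_0\times I$. Thus the complement $G\cup\mathcal N$ of the connected surface $F_0$ decomposes along product disks into $G$ and product balls.

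Plumb Hopf bands to $F_0$ along arcs joining distinct boundary components until the boundary is a knot $K$. Each plumbing is undone in the complement by one product disk decomposition. So the resulting surface $F$ has guts $G$, and $M_F$ is taut. Hence $F$ has minimal genus, and $r(K)=\dim\SFH(G)=3$.
\end{proof}

\end{document}
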